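\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{assA}{Assumption A}
\newtheorem*{assB}{Assumption B}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\st}{\mathfrak{t}}

\title{Ridge Regression with Two Moments:\\ Universality of the Predictive Risk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study ridge and ridgeless regression with design $X=Z\Sigma^{1/2}$, where $Z$ has independent standardized entries with uniformly integrable squares. For i.i.d.\ entries from a fixed law, this means finite variance and nothing else. As the sample size grows, the excess predictive risk has the same distribution as under a Gaussian design, up to a factor $1+o_P(1)$. This holds uniformly over the dimension, covariance, signal, noise level and penalty, and includes the interpolation peak. The Dobriban--Wager formula, in its dimension-free form, gives both bias and variance with vanishing relative error as soon as one effective sample size diverges, however slowly. The condition on the entries is necessary. The proof reveals the large entries first and then follows the resolvent along a random path adapted to them.
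\end{abstract}

\section{Introduction}

Consider a statistician who fits a ridge regression to $n$ examples with $p$ features, and who wants to know its error on a fresh example. \citet{DW} found the limit of this error when $p/n\to\gamma$, the coefficients are random and isotropic, and the design is $X=Z\Sigma^{1/2}$ with i.i.d.\ standardized $Z_{ij}$. Their formula has since been extended to fixed signals, vanishing penalties and dimensions unrelated to $n$.

The formula sees only the covariance of the features, but its proofs ask for more. The original theorem assumes twelve moments and a bounded $\Sigma$. Four moments are now known to suffice in the proportional regime with bounded $\Sigma$ and a fixed positive penalty \citep{SD}. Outside that regime, the available results use exponential concentration of quadratic forms \citep{CM,MS}. These results also stay away from the interpolation peak, where the risk is governed by a few small singular values and heavy tails might be expected to matter most.

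This paper shows that two moments suffice in every regime.

\subsection{Overview of Results}

For a penalty $\lambda>0$, let $\kappa>0$ solve
\begin{equation}\label{eq:kappa}
\frac{n\lambda}{\kappa}+\tr\Sigma(\Sigma+\kappa)^{-1}=n,
\qquad\text{and put}\qquad
k=n-\tr\Sigma^2(\Sigma+\kappa)^{-2}.
\end{equation}
We call $k$ the effective sample size. It is bounded when the problem sits at an interpolation peak.

\begin{theorem*}[informal statement]
Suppose that the entries of $Z$ have finite variance. If $k\to\infty$, the predictive risk for a signal $w$ and noise variance $\sigma^2$ is
\[
(1+o_P(1))\,\frac nk\Big(\sigma^2+\kappa^2\,w^\top\Sigma(\Sigma+\kappa)^{-2}w\Big).
\]
If only $n\to\infty$, the risk may remain random, but it is asymptotically distributed as for Gaussian features. No condition is placed on $p$, $\Sigma$, $w$, $\sigma$ or $\lambda\ge0$.
\end{theorem*}

Theorem~\ref{thm:main} gives the precise statement. Corollary~\ref{cor:DW} removes the moment bound and the bound on $\Sigma$ from the almost-sure limit of \citet{DW}. Proposition~\ref{prop:nec} shows that our condition on the entries cannot be weakened.

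\subsection{A First Example}

Let the entries have a standardized density that decays like $|x|^{-3}\log^{-2}|x|$, so that no moment of order above two exists. Take $\Sigma=I$, $p=n+j$, and the minimum-norm interpolator. Then $k=nj/p$. The theorem gives squared bias $(j/p)\|w\|^2$ and variance $\sigma^2n/j$ whenever $n,j\to\infty$. It covers $j\approx\log\log n$ as well as $j\approx e^n$.

For $j=1$ the formula fails even with Gaussian entries. In that case $\PP(\lambda_{\min}(ZZ^\top)>x)=e^{-nx/2}$, so for every $L$ the variance $\sigma^2\tr(ZZ^\top)^{-1}$ exceeds $L\sigma^2n$ with probability at least $1-e^{-1/(2L)}$. The second half of the theorem says that the heavy-tailed design reproduces these fluctuations.

\subsection{Related Work}

In the proportional regime, \citet{WX}, \citet{RMR} and \citet{HMRT} extended the formula of \citet{DW} to general signals and to interpolation. \citet{SD} give error bounds under four moments, for bounded $\Sigma$ and penalties bounded away from zero. Two moments have long been known to suffice for the limiting spectral distribution \citep{Sil}, but that distribution does not control the risk when the penalty vanishes.

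The closest work is that of \citet{CM}. They introduced dimension-free multiplicative approximations under a Hanson--Wright inequality, and asked what happens without that inequality. \citet{MS} and \citet{Che} extended their approach to kernel regression and to spectral filters. These papers give convergence rates and allow some dependence among the coordinates, and we do neither. In return, we need no tail condition beyond the necessary one, and no relation between the penalty, the spectrum and the sample size.

The proof borrows several ideas. Adding one observation at a time while lowering a regularizer is the interpolation of \citet{CM}. Conditioning on the large entries follows \citet{Agg}, who treated Wigner matrices with $2+\epsilon$ moments. We equalize conditional variances by stochastic localization \citep{Eld}, and bound the least eigenvalue by the barrier method \citep{BSS,SV}. At the peak we reduce to a few rows and make them Gaussian through delocalization, as \citet{TV} did for the least singular value under a high moment assumption. The main new ingredient is Lemma~\ref{lem:local}, a local law that holds at every diverging scale with two moments and arbitrary covariance.

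\subsection{Basics and Notation}

We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\cdot\|_{\op}$ for the operator norm, and $A+x$ for $A+xI$. Fix a nonincreasing function $\varphi:[0,\infty)\to[0,1]$ with $\varphi(T)\to0$ as $T\to\infty$.

\begin{assA}[two moments]
The design is $X=Z\Sigma^{1/2}$, where $\Sigma\succeq0$ is deterministic. The $n\times p$ matrix $Z$ has independent entries with
\[
\E Z_{ij}=0,\qquad \E Z_{ij}^2=1,\qquad
\E\big[Z_{ij}^2\,1\{|Z_{ij}|>T\}\big]\le\varphi(T)\quad\text{for all }T.
\]
\end{assA}

Every single law with mean zero and variance one satisfies this for some $\varphi$. We enlarge $\varphi$ so that it also covers the standard normal law.

\section{Predictive Risk of Ridge Regression}

\begin{assB}[linear model]
The response is $Y=Xw+\varepsilon$, where $X,w,\varepsilon$ are independent, $\E ww^\top=\Omega$, $\E\varepsilon=0$ and $\E\varepsilon\varepsilon^\top=\sigma^2I$.
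\end{assB}

A fixed signal has $\Omega=ww^\top$, and random effects have $\Omega=\alpha^2I/p$. The excess risk of $\hat w_\lambda=(X^\top X+n\lambda)^{-1}X^\top Y$ is
\[
e_\lambda(X)=\E\big[\|\Sigma^{1/2}(\hat w_\lambda-w)\|^2\,\big|\,X\big]=B+\sigma^2V,
\]
where $B$ is its value at $\sigma=0$. The predictive risk is $r_\lambda(X)=\sigma^2+e_\lambda(X)$. With $\kappa$ and $k$ from \eqref{eq:kappa}, set
\[
\bar B=\frac nk\,\kappa^2\tr\Omega\Sigma(\Sigma+\kappa)^{-2},\qquad \bar V=\frac{n-k}{k}.
\]
At $\lambda=0$, all quantities are defined as limits for $\lambda\downarrow0$.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$ there is $K=K(\varphi,\epsilon)$ such that the following holds under Assumptions A and B, for all $n,p,\Sigma,\Omega,\sigma$ and $\lambda\ge0$.
\begin{enumerate}
\item If $k\ge K$, then with probability at least $1-\epsilon$,
\[
|B-\bar B|\le\epsilon\bar B\qquad\text{and}\qquad|V-\bar V|\le\epsilon\bar V.
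\]
\item If $n\ge K$, then $X$ can be coupled with a design $X^{\mathrm g}$ having i.i.d.\ $\mathcal N(0,\Sigma)$ rows so that, with probability at least $1-\epsilon$,
\[
|e_\lambda(X)-e_\lambda(X^{\mathrm g})|\le\epsilon\,e_\lambda(X^{\mathrm g}).
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof outline]
The full proof is in the supplement. We add the rows one at a time, representing the rows not yet seen by a regularizer. With two moments, the natural bound on the error of a step is $o(1/l)$ when $l$ rows remain. These bounds sum to $o(\log(n/k))$, which need not be small.

We therefore reveal in advance the entries of that row which exceed $l^{1/8}$, and include their outer product in the regularizer. This changes the starting point by $o(1)$ only once, and reduces the error per step to the summable $O(l^{-21/20})$. A barrier argument then removes the remaining regularization and gives part 1. When $k$ is bounded, we stop with $m$ rows remaining, replace them by Gaussian rows, and let $m$ grow slowly.
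\end{proof}

\subsection{The Random Effects Model}

The next result is the limit in Theorem 2.1 of \citet{DW}, without its hypotheses $\|\Sigma\|_{\op}\le C$ and $\E Z_{ij}^{12}\le C$. The limiting spectrum need not even have a finite mean.

\begin{corollary}\label{cor:DW}
Let Assumptions A and B hold with $\Omega=\alpha^2I/p$ and $\sigma=1$. Suppose that $p/n\to\gamma\in(0,\infty)$, that the spectral distribution of $\Sigma$ converges weakly to a probability measure $H$, and that $\lambda_n\to\lambda>0$. Then
\[
r_{\lambda_n}(X)\to_{a.s.}\frac1{\lambda v}\Big\{1+\Big(\frac{\lambda\alpha^2}{\gamma}-1\Big)\Big(1-\frac{\lambda v'}{v}\Big)\Big\}.
\]
Here $v>0$ and $v'$ are the companion Stieltjes transform and its derivative at $-\lambda$:
\[
\frac1v=\lambda+\gamma\int\frac{x\,dH(x)}{1+xv},\qquad
\frac1{v'}=\frac1{v^2}-\gamma\int\frac{x^2\,dH(x)}{(1+xv)^2}.
\]
\end{corollary}

\subsection{Necessity of Uniform Integrability}

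\begin{proposition}\label{prop:nec}
Let $\mathcal L$ be a family of laws with mean zero and variance one. Either part of Theorem~\ref{thm:main} holds uniformly over i.i.d.\ entries with law in $\mathcal L$ if and only if the squares are uniformly integrable over $\mathcal L$.
\end{proposition}

\begin{proof}
Sufficiency is the theorem. If uniform integrability fails, there are $\delta>0$ and, for each $n$, a law in $\mathcal L$ with $\E[z^21\{|z|>n\}]\ge\delta$. Take $p=1$, $\Sigma=1$, $\Omega=0$, $\sigma=1$ and $\lambda\to\infty$. Then $k\ge n-1$ and $V/\bar V=(1+o_P(1))\|Z\|^2/n$. With probability at least $1-1/n$, the variable $\|Z\|^2/n$ equals $n^{-1}\sum_iZ_{i1}^21\{|Z_{i1}|\le n\}$, whose mean is at most $1-\delta$. By Fatou's lemma it cannot tend to one in probability, as it does for Gaussian entries.
\end{proof}

\section{Supplement}

Section~\ref{sec:tools} collects facts about single rows. Section~\ref{sec:proofs} states three main lemmas, derives Theorem~\ref{thm:main} from them, and then proves the lemmas and Corollary~\ref{cor:DW}.

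We argue along arbitrary sequences of problems, and ``w.h.p.''\ means with probability tending to one. Constants $c,C>0$ may change between lines. The rows of $Z$ are $z_i^\top$, and $z$ is a generic row. The letters $y$ and $w$ will now denote two parts of a row.

Besides textbook results, we use the following three.
\begin{itemize}
\item \citep{RV} If $w$ has independent centered coordinates bounded by $T$, then
\[
\PP(|w^\top Mw-\E w^\top Mw|>x)\le2\exp\Big(-c\min\Big\{\frac{x^2}{T^4\|M\|^2},\frac{x}{T^2\|M\|_{\op}}\Big\}\Big).
\]
\item \citep{CW} A nonzero polynomial $f$ of degree at most two in standard normal variables satisfies $\PP(|f|\le\epsilon(\E f^2)^{1/2})\le C\sqrt\epsilon$, with $C$ universal.
\item \citep{RR} For fixed integers $q$ and $R$, the $R$ smallest nonzero singular values of an $n\times(n+q)$ standard Gaussian matrix, multiplied by $\sqrt n$, converge jointly in law to limits in $(0,\infty)$.
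\end{itemize}

\section{Estimates for a Single Row}\label{sec:tools}

\begin{lemma}\label{lem:quad}
The variables $z^\top Fz$ with $F\succeq0$ and $\tr F\le1$ are uniformly integrable, and $\E|z^\top Fz-\tr F|\to0$ as $\|F\|_{\op}\to0$. Moreover, there are $c,C$ depending only on $\varphi$ such that for all $F,F'\succeq0$,
\begin{equation}\label{eq:success}
\PP\big(z^\top Fz\ge\tfrac12\tr F,\ \ z^\top F'z\le C\tr F'\big)\ge c.
\end{equation}
\end{lemma}

\begin{proof}
Let $z'$ be $z$ truncated coordinatewise at $T$ and recentered. Then
\[
\E|z^\top Fz-z'^\top Fz'|\le3\sqrt{\varphi(T)},\qquad
\operatorname{Var}(z'^\top Fz')\le(4T^2+2)\|F\|_{\op}.
\]
This gives the first two claims. A uniformly integrable family with mean one exceeds $1/2$ with probability bounded below. Markov's inequality for $F'$ completes \eqref{eq:success}.
\end{proof}

\begin{lemma}\label{lem:barrier}
Let $W\succ0$ be deterministic with $1+\tr W^{-1}\le\tau$. Then $W+\sum_{i\le m}z_iz_i^\top\succeq cm/\tau$ with probability at least $1-e^{-cm}$, where $c$ depends only on $\varphi$.
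\end{lemma}

\begin{proof}
Call $z$ a success if the event in \eqref{eq:success} holds for $F=W^{-2}$ and $F'=W^{-1}$, where we take $C\ge1$. Put $W_1=W+zz^\top$ and $x=1/(4C\tau)$. After a success, the Sherman--Morrison formula gives $\tr W_1^{-1}\le\tr W^{-1}-2x\tr W^{-2}$. Since $x\|W_1^{-1}\|_{\op}\le1/4$, we have $W_1-x\succ0$ and
\[
\tr(W_1-x)^{-1}\le\tr W_1^{-1}+2x\tr W_1^{-2}\le\tr W^{-1}.
\]
Continue from $W_1-x$ after a success, and from $W_1$ otherwise. The number of successes dominates a binomial variable with mean $cm$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $l$ be large, let $1/2\le s\le1-2\varphi(l^{1/8})$, and put $J=\{j:|z_j|>l^{1/8}\}$, so that $\PP(j\in J)\le l^{-1/4}$. On an enlarged space there is a $\sigma$-field $\cY$ for which $J$ is measurable, and for which $y=\E[z\mid\cY]$ and $w=z-y$ have the following properties.
\begin{enumerate}
\item Given $\cY$, the $w_j$ are independent, centered and bounded by $2l^{1/8}$, with variance $s1\{j\notin J\}$. Also $\E yy^\top\preceq1-s+l^{-1/4}$.
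\item Let $\mathcal H$ be independent of $(z,\cY)$. Let $M^*$ be $\mathcal H$-measurable and $M$ be $(\mathcal H\vee\cY)$-measurable. On the event
\[
0\preceq M\preceq M^*,\qquad\|M^*\|_{\op}\le C\tau/l,\qquad\tr M^*\le C\tau,
\]
we have, outside probability $O(l^{-21/20})$,
\begin{equation}\label{eq:regular}
|w^\top Mw-s\tr M|\le\tau l^{-1/10},\qquad(w^\top My)^2\le\tau l^{-1/5}\,y^\top My.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Treat the coordinates independently. Reveal whether $j\in J$, and if so reveal $z_j$. Otherwise the conditional variance of $z_j$ is at least $1-2\varphi(l^{1/8})\ge s$. In that case observe $x\mapsto xz_j+\mathsf B_x$, with $\mathsf B$ an independent Brownian motion. The posterior variance is continuous in $x$ and tends to zero, so we can stop when it equals $s$. This defines $\cY$ and proves part 1.

For part 2, the conditional mean of $w^\top Mw$ is $s\tr M-s\sum_{j\in J}M_{jj}$. Given $\mathcal H$, the sum $\sum_{j\in J}M^*_{jj}$ has mean at most $C\tau l^{-1/4}$ and variance at most $C\tau^2l^{-5/4}$. It therefore exceeds $\tau l^{-1/10}/2$ with probability $O(l^{-21/20})$. Next, $\|M\|^2\le C\tau^2/l$ and $\|My\|^2\le C(\tau/l)y^\top My$. The Hanson--Wright and Hoeffding inequalities bound the remaining failure probabilities by $C\exp(-cl^{3/10})$.
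\end{proof}

\section{Proofs for Ridge Regression}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

We may assume $\lambda>0$ and $\Sigma\succ0$. Indeed, $K$ does not depend on them, and the conclusions pass to the limit when we first let $\Sigma+\delta\to\Sigma$ and then $\lambda\downarrow0$.

For a deterministic $D\succ0$, a number $\mu>0$ and a deterministic matrix $S$ with $p$ rows, define
\begin{gather*}
G_\eta=(D+Z^\top Z+\eta)^{-1},\qquad G=G_0,\qquad\bar G=(D+\mu)^{-1},\qquad\Delta_S=\mu\|\bar GS\|^2,\\
t=\tr\bar G,\qquad\tau=1+t,\qquad N=\mu\tau,\qquad k=\mu N'(\mu)=\mu+\mu\tr D\bar G^2.
\end{gather*}
The function $N(\mu)$ is increasing and concave, with $N(0)=0$ and $\mu\le k\le N$. The logarithms of $\tau$, $k$ and $\Delta_S$ are $1$-Lipschitz in $\log\mu$. In particular $|dk/dN|\le1$.

For the regression problem, take $D=n\lambda\Sigma^{-1}$, $S=D\Sigma^{1/2}\Omega^{1/2}$ and $\mu=n\lambda/\kappa$. Then $N(\mu)=n$, the two definitions of $k$ agree, and
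\[
B=\|GS\|^2,\qquad V=\|GZ^\top\|^2,\qquad\bar B=\frac nk\|\bar GS\|^2,\qquad\bar V=\frac{\mu^2\|\bar G\|^2}{k}.
\]
The three main lemmas hold for arbitrary $D$ and $S$.

\begin{lemma}[local law]\label{lem:local}
Suppose that $m:=N(\mu)-n\to\infty$ and $k(\mu)=O(m)$. For $\eta=m/\tau$,
\[
\tr S^\top G_\eta S=\tr S^\top\bar GS+o_P(\Delta_S),\qquad\eta(1+\tr G_\eta)=m+o_P(k).
\]
\end{lemma}

\begin{lemma}[away from the peak]\label{lem:away}
Suppose that $N(\mu)=n$ and $k\to\infty$. Then $\|G\|_{\op}\le C\tau/k$ w.h.p., with $C$ depending only on $\varphi$, and
\[
\tr S^\top GS=(1+o_P(1))\tr S^\top\bar GS,\qquad\|GS\|^2=(1+o_P(1))\frac nk\|\bar GS\|^2.
\]
\end{lemma}

\begin{lemma}[at the peak]\label{lem:peak}
Suppose that $n\to\infty$, $N(\mu)=n+\frac12$ and $k(\mu)=O(1)$, and that $S\ne0$ has a fixed number $d$ of columns. Every subsequence has a further subsequence along which $\|GS\|^2/(n\|\bar GS\|^2)$ converges in law to a variable in $(0,\infty)$. The limit is the same for $Z$ as for a standard Gaussian matrix.
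\end{lemma}

\begin{proof}[Final proof of Theorem~\ref{thm:main}]
It suffices to treat sequences with $k\to\infty$ for part 1 and with $n\to\infty$ for part 2. We may pass to subsequences.

\textbf{Noise as extra features.} Let $\Xi$ be an independent $n\times n$ standard Gaussian matrix, and put
\[
Z^+=[Z,\Xi],\qquad D^+=D\oplus LI_n,\qquad S^+=S\oplus(\sigma L/\sqrt n)I_n.
\]
As $L\to\infty$, block inversion gives
\[
\|G^+S^+\|^2\to B+\sigma^2+\frac{\sigma^2}{n}\|GZ^\top\Xi\|^2,\qquad
\|\bar G^+S^+\|^2\to\|\bar GS\|^2+\sigma^2,
\]
and the functions $N^+,k^+$ converge locally uniformly to $N,k$. Given $Z$, the variable $\|GZ^\top\Xi\|^2/n$ has mean $V$ and variance at most $2V^2/n$. If $L$ grows fast enough, it follows that
\begin{equation}\label{eq:aug}
\|G^+S^+\|^2=(1+o_P(1))\,r_\lambda(X).
\end{equation}

\textbf{Part 1.} The claim for $B$ is in Lemma~\ref{lem:away}. The same lemma and \eqref{eq:aug}, with $S=0$ and $\sigma=1$, give $1+V=(1+o_P(1))n/k$. This proves the claim for $V$ when $k/n$ stays away from one.

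Suppose then that $k/n\to1$. Let $G_{(i)}$ be $G$ with row $i$ deleted and let $q_i=z_i^\top G_{(i)}z_i$, so that $Gz_i=G_{(i)}z_i/(1+q_i)$. Deleting a row changes $\mu$ by a factor $1+O(1/k)$. Lemma~\ref{lem:away} with $S=I$ and $S=\bar G^{1/2}$, followed by Lemma~\ref{lem:quad}, therefore gives, uniformly in $i$,
\[
\|G_{(i)}-\bar G\|=o_P(\|\bar G\|),\qquad1+q_i=(1+o_P(1))\tau.
\]
Since $|dk/dN|\le1$, each half of the sample has effective sample size at least $n/3$, and its value of $\mu$ is at least $c\mu$. The norm bound for the two halves shows that w.h.p.\ $G_{(i)}\preceq C\bar G$ for all $i$. Also $1+\tr G_{(i)}\ge1+\tr G\ge\tau/2$ w.h.p. Lemma~\ref{lem:split} with $l=n$ and $s\to1$, and a union bound, give $1+q_i\ge\tau/4$ for all $i$ w.h.p. On these events,
\[
\|\tau Gz_i-\bar Gz_i\|^2\le32\|(G_{(i)}-\bar G)z_i\|^2\,1\{G_{(i)}\preceq C\bar G\}
+2\|\bar Gz_i\|^2\min\Big\{9,\Big(\frac{\tau}{1+q_i}-1\Big)^2\Big\}.
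\]
The right side has mean $o(\|\bar G\|^2)$, by bounded convergence and uniform integrability. The weak law of large numbers gives $\sum_i\|\bar Gz_i\|^2=(1+o_P(1))n\|\bar G\|^2$. Hence $V=(1+o_P(1))n\|\bar G\|^2/\tau^2=(1+o_P(1))\bar V$.

\textbf{Part 2.} By part 1 we may assume that $k$ is bounded. We may also assume $S^+\ne0$. Work with the augmented problem, and now choose $\mu$ so that $N^+(\mu)=n+\frac12$. The bound $|dk/dN|\le1$ keeps $k^+(\mu)$ bounded.

Replace $S^+$ by $S^+\Xi'/\sqrt d$, where $\Xi'$ is an independent standard Gaussian matrix with $d$ columns. This multiplies each of $\|G^+S^+\|^2$ and $\|\bar G^+S^+\|^2$ by a factor with mean one and variance at most $2/d$. Apply Lemma~\ref{lem:peak} conditionally on $\Xi'$, and then let $d\to\infty$. By \eqref{eq:aug}, the Prokhorov distance between the laws of $\log r_\lambda(X)$ and $\log r_\lambda(X^{\mathrm g})$ tends to zero. The lemma also gives $\|\bar G^+S^+\|^2=o_P(r_\lambda)$, and so $\sigma^2=o_P(r_\lambda)$, for both designs. We can thus replace $r_\lambda$ by $e_\lambda$, and Strassen's theorem supplies the coupling.
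\end{proof}

\subsection{Proof of Lemma \ref{lem:local}}

\textbf{The path.} Put
\[
l_i=N-i\ge m,\qquad\bar\eta_i=l_i/\tau,\qquad s=1-2\varphi(m^{1/8}),\qquad\beta=1/(1+st).
\]
Then $\bar\eta_0=\mu$, $\bar\eta_n=\eta$, $s\to1$ and $\beta\tau\to1$. Split each row independently as $z_i=y_i+w_i$, using Lemma~\ref{lem:split} with $l=l_i$. We have $\E y_iy_i^\top\preceq\phi$ for a common $\phi\to0$. Let $\mathcal F_i$ be generated by $z_1,\dots,z_i$ and the $\sigma$-fields $\cY$ of all $n$ rows. Define
\begin{gather*}
A_i=D+\sum_{j\le i}z_jz_j^\top,\qquad\Gamma_i=\eta_i+\beta\sum_{j>i}y_jy_j^\top,\qquad M_i=(A_i+\Gamma_i)^{-1},\\
H_i=A_{i-1}+\beta\sum_{j>i}y_jy_j^\top.
\end{gather*}
The matrix $H_i$ is independent of row $i$ and its splitting. The scalars $\eta_i$ are determined by $\tr M_0=t$ and
\[
\eta_i=\eta_{i-1}-\frac{s}{1+s\tr(H_i+\eta_{i-1})^{-1}+y_i^\top(H_i+\eta_{i-1})^{-1}y_i}.
\]
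Thus $\eta_i$ is $\mathcal F_{i-1}$-measurable.

To see that $\eta_0$ exists, let $\Pi=\beta\sum_jy_jy_j^\top$, so that $\E\Pi\preceq2\phi\mu$. For deterministic $U$ and $x\in[\mu/2,\mu]$,
\[
0\le\tr U^\top[(D+x)^{-1}-(D+x+\Pi)^{-1}]U\le\|\Pi^{1/2}(D+x)^{-1}U\|^2=o_P(\Delta_U).
\]
On the other hand, $\tr(D+(1-\delta)\mu)^{-1}\ge t+\delta\Delta_I$ for every fixed $\delta\in(0,\frac12)$. So $\eta_0$ exists w.h.p., $\eta_0=(1+o_P(1))\mu$, and by monotonicity
\begin{equation}\label{eq:start}
\tr U^\top M_0U=\tr U^\top\bar GU+o_P(\Delta_U).
\end{equation}

\textbf{Tests and stopping.} Write $U_H=1\{D\le\mu\}U$ and $U_T=U-U_H$. We follow eight \emph{tests}, each a matrix with a scale:
\begin{itemize}
\item $U$, $U_H$ and $U_T$, all with scale $\Delta_U$, for $U=S$ and for $U=D^{1/2}$;
\item $I$, with scale $\tau$;
\item at time $i$, the matrix $Z_i^\top=[z_1,\dots,z_i]$, with scale $\mu$.
\end{itemize}
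Note that $\mu+\Delta_{D^{1/2}}=k$. Call time $i$ good if, for every test $(U,\Delta)$,
\begin{equation}\label{eq:good}
|\eta_i/\bar\eta_i-1|\le\tfrac14,\qquad|\tr M_i-t|\le\tau l_i^{-1/20},\qquad\|\Gamma_i^{1/2}M_iU\|^2\le12\Delta.
\end{equation}
Let $\st$ be the first time that is not good, or $n$ if there is none. If $\eta_0$ does not exist, put $\st=0$. Every quantity attached to step $i$ below is multiplied by the $\mathcal F_{i-1}$-measurable indicator of $\{i\le\st\}$.

\textbf{One step.} Fix $i\ge1$ and a test $(U,\Delta)$ at time $i-1$. Drop the index $i$ from $l,y,w,z,J$. Put
\begin{gather*}
M=(H_i+\eta_i)^{-1},\qquad\tilde M=(H_i+\beta yy^\top+\eta_i)^{-1},\qquad u=\tilde MU,\qquad u'=MU,\\
b=1+st+y^\top My,\qquad\hat b=1+s\tr M+y^\top My,\qquad\rho=\beta y^\top u.
\end{gather*}
Removing $\beta yy^\top$ changes $\tr M_{i-1}$ by at most $1/\eta_{i-1}$. So \eqref{eq:good} at time $i-1$ implies
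\begin{gather*}
b,\hat b\ge\tau/2,\qquad\eta_i=(1+O(1/l))\eta_{i-1}\in[\tfrac12\bar\eta_i,\tfrac32\bar\eta_i],\\
\eta_{i-1}-\eta_i=(1+O(1/l))s/\hat b,\qquad\|M\|_{\op}\le2\tau/l,\qquad|\tr M-t|\le2\tau l^{-1/20}.
\end{gather*}
The identity $u=M_{i-1}U+(\eta_{i-1}-\eta_i)\tilde MM_{i-1}U$ and \eqref{eq:good} give $\eta_i\|u\|^2+\beta\|y^\top u\|^2\le C\Delta$. That is,
\begin{equation}\label{eq:apriori}
\|u\|^2/\tau\le C\Delta/l,\qquad\tau\|\rho\|^2\le C\Delta.
\end{equation}
Apply Lemma~\ref{lem:split} with $M^*=2(H_i+\bar\eta_i)^{-1}$. Since $\sum_il_i^{-21/20}\to0$, w.h.p.\ \eqref{eq:regular} holds at every step $i\le\st$. When it holds, $1+z^\top Mz=(1+O(l^{-1/10}))\hat b$.

The Sherman--Morrison formula gives $\rho=y^\top u'/b$ and $u'=u+My\rho$. With $h=w^\top My$ and $e=w^\top Mw-st$, we get $1+z^\top Mz=b+2h+e$ and $z^\top u'=(b+h)\rho+w^\top u$. Therefore
\begin{align*}
\tr U^\top(M_i-\tilde M)U
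&=b\|\rho\|^2-\frac{\|z^\top u'\|^2}{1+z^\top Mz}\\
&=\frac{(be-h^2)\|\rho\|^2-2(b+h)\langle\rho,w^\top u\rangle-\|w^\top u\|^2}{1+z^\top Mz}.
\end{align*}
Since $\tilde M$ and $M_{i-1}$ commute, $\tr U^\top(\tilde M-M_{i-1})U=(1+O(1/l))s\|u\|^2/\hat b$. Let $u_J$ consist of the rows of $u$ indexed by $J$. Under \eqref{eq:regular} we obtain
\begin{equation}\label{eq:step}
\tr U^\top(M_i-M_{i-1})U=\xi_i+O\big(\chi_i+l^{-1/20}\tau\|\rho\|^2\big),
\end{equation}
where
\begin{align*}
\xi_i&=-\big(2b\langle\rho,w^\top u\rangle+\|w^\top u\|^2-s\|u\|^2+s\|u_J\|^2\big)/\hat b,\\
\chi_i&=\big(\|u_J\|^2+l^{-1}\|u\|^2+l^{-1/10}\|w^\top u\|^2\big)/\tau.
\end{align*}
By Lemma~\ref{lem:split}, $\E[\xi_i\mid\mathcal F_{i-1}]=0$.

\textbf{Averaging over the large entries.} We claim that
\begin{equation}\label{eq:key}
\E\,\tau\|\rho\|^2\le C\Delta/l,\qquad\E\|u_J\|^2/\tau\le C\Delta l^{-5/4}.
\end{equation}
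The difficulty is that $\eta_i$ depends on $y$ and $J$. Let $\E_i$ be expectation given all other rows and their splittings. This conditioning fixes $u^*=(H_i+\bar\eta_i)^{-1}U$ and the contraction $Q=\bar\eta_i(H_i+\bar\eta_i)^{-1}$. Expand
\[
u'=\sum_{j\ge0}(1-\eta_i/\bar\eta_i)^jQ^ju^*,\qquad|1-\eta_i/\bar\eta_i|\le\tfrac12.
\]
Minkowski's inequality yields
\begin{equation}\label{eq:neumann}
\E_i\|y^\top u'\|^2\le4\|u^*\|^2,\qquad\E_i\|u'_J\|^2\le4l^{-1/4}\|u^*\|^2.
\end{equation}
We also have
\[
\tau\|\rho\|^2\le4\|y^\top u'\|^2/\tau,\qquad\|u-u'\|^2=\|My\rho\|^2\le C\|y^\top u'\|^2/l.
\]
These bounds prove \eqref{eq:key} on the event $\|u^*\|^2\le C'\Delta\tau/l$.

On the complement, for $C'$ large, \eqref{eq:apriori} and $\|u'\|\ge\frac23\|u^*\|$ force $\|u\|\le\|u'\|/2$. Hence $\|y^\top u'\|^2\ge cl\|u^*\|^2$. By \eqref{eq:neumann}, step $i$ is then taken with conditional probability at most $C/l$. Together with \eqref{eq:apriori}, this proves \eqref{eq:key} on the complement too.

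We have $\E[\|w^\top u\|^4\mid\mathcal F_{i-1}]\le Cl^{1/4}\|u\|^4$. So \eqref{eq:apriori} and \eqref{eq:key} give
\begin{equation}\label{eq:moments}
\E\xi_i^2\le C\Delta^2l_i^{-7/4},\qquad\E\chi_i\le C\Delta l_i^{-11/10}.
\end{equation}
By the Doob and Markov inequalities, the partial sums of \eqref{eq:step} are $o_P(\Delta)$, uniformly up to time $\st$, for every test.

\textbf{The weight of the large entries.} Let $M_i^0=(A_i+\bar\eta_i)^{-1}$, which is independent of $(y_j)_{j>i}$. By Hoeffding's inequality, outside probability $\sum_i\exp(-2l_i^{1/2})\to0$, the following holds for all $i$:
\begin{equation}\label{eq:weight}
\tr M_i^0\le6\tau\quad\Longrightarrow\quad
\sum_{j>i}\min\{1,y_j^\top M_i^0y_j/\tau\}\le(6\phi+l_i^{-1/4})l_i=o(l_i).
\end{equation}
The premise holds for $i\le\st$. Indeed, $\tr M_i\le2\tau$ and $\Gamma_i-\eta_i$ has rank at most $l_i$. Thus $\tr(A_i+\eta_i)^{-1}\le2\tau+l_i/\eta_i\le4\tau$, and $M_i^0\preceq\frac32(A_i+\eta_i)^{-1}$. Since $M_i\preceq2M_i^0$ and $\beta y_j^\top M_iy_j\le1$ for $j>i$, we conclude that
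\begin{equation}\label{eq:gamma}
\tr\Gamma_iM_i=\eta_i\tr M_i+o(l_i).
\end{equation}

Put $\zeta_j=\min\{1,y_j^\top(H_j+\eta_j)^{-1}y_j/\tau\}$. If $i<j\le\st$ and $l_j\ge l_i/2$, then $(H_j+\eta_j)^{-1}\preceq4M_i^0$. So \eqref{eq:weight} bounds the sum of $\zeta_j$ over such $j$ by $o(l_i)$. Summing over dyadic blocks gives, uniformly in $i\le\st$,
\begin{equation}\label{eq:zeta}
\sum_{j\le i}\zeta_j=o(N),\qquad\sum_{j\le i}\zeta_jl_j^{-21/20}=o(l_i^{-1/20}).
\end{equation}

\textbf{Closing the argument.} All estimates from here on are uniform in $i\le\st$. We verify the three conditions in \eqref{eq:good}.

\emph{The trace.} For the test $U=I$ we have $\tau\|\rho\|^2=\tau\|My\|^2/b^2\le C\tau\zeta_i/l_i$. By \eqref{eq:zeta}, the last terms in \eqref{eq:step} sum to $o(\tau l_i^{-1/20})$. By \eqref{eq:moments}, the partial sums of $l_j^{1/20}\xi_j$ and of $l_j^{1/20}\chi_j$ are $o_P(\tau)$. Summation by parts gives
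\begin{equation}\label{eq:trace}
\tr M_i=t+o_P(\tau l_i^{-1/20}).
\end{equation}

\emph{The tests.} Let $g_i=i-\tr Z_iM_iZ_i^\top$ and $q_i=z_i^\top(H_i+\eta_i)^{-1}z_i$. Then
\[
g_i-g_{i-1}=\frac1{1+q_i}-\tr Z_{i-1}(M_i-M_{i-1})Z_{i-1}^\top.
\]
Both $1/(1+q_i)$ and $\eta_{i-1}-\eta_i$ equal $(1+o(1)+O(\zeta_i))/\tau$. Recall that $N/\tau=\mu$. By \eqref{eq:start}, \eqref{eq:zeta} and the bound on the partial sums of \eqref{eq:step},
\begin{equation}\label{eq:conserved}
g_i=i/\tau+o_P(\mu),\qquad\eta_i=\bar\eta_i+o_P(\mu),\qquad\tr U^\top M_iU=\tr U^\top\bar GU+o_P(\Delta),
\end{equation}
where the last identity holds for each of the first six tests.

Now use the matrix inequalities
\[
M_i\Gamma_iM_i\preceq M_i,\qquad M_i\Gamma_iM_i\preceq D^{-1}-M_i,\qquad Z_iM_i\Gamma_iM_iZ_i^\top\preceq I-Z_iM_iZ_i^\top.
\]
For the second, write $M_i^{-1}=D+E$ and note that $D^{-1}-M_i=M_i(E+ED^{-1}E)M_i$. For the third, use $\Gamma_i\preceq M_i^{-1}-Z_i^\top Z_i$ and $x-x^2\le1-x$. The definitions of $U_H$ and $U_T$ also give
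\begin{equation}\label{eq:headtail}
\tr U_H^\top\bar GU_H\le2\Delta_U,\qquad\tr U_T^\top(D^{-1}-\bar G)U_T\le2\Delta_U.
\end{equation}
So w.h.p.\ the last quantity in \eqref{eq:good} is at most $3\Delta_U$ for $U_H$ and $U_T$, and hence at most $12\Delta_U$ for $U$. It is at most $2\tau$ for $I$, and at most $g_i\le2\mu$ for $Z_i^\top$.

\emph{The shift.} By \eqref{eq:conserved} and $\tr D\bar G=p-\mu t$,
\[
\eta_i+\tr\Gamma_iM_i=\eta_i+p-\tr DM_i-i+g_i=l_i+o_P(k).
\]
Combine this with \eqref{eq:gamma}, \eqref{eq:trace} and $k=O(m)$. We find $\eta_i=(1+o_P(1))\bar\eta_i$.

Time $\st$ is therefore good w.h.p., so $\st=n$. At that time $\Gamma_n=\eta_nI$ and $M_n=G_{\eta_n}$, and we have proved the lemma with $\eta_n$ in place of $\eta$. By \eqref{eq:good}, the derivatives of $\tr S^\top G_xS$ and $x(1+\tr G_x)$ with respect to $\log x$ are $O(\Delta_S)$ and $O(k)$ for $x\in[\eta_n/2,2\eta_n]$. Since $\eta_n/\eta\to1$ in probability, we may replace $\eta_n$ by $\eta$. \qed

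\subsection{Proof of Lemma \ref{lem:away}}

\textbf{The norm bound.} Concavity gives $n/2\le N(\mu/2)\le n-k/2$, and we have $\tau\le\tau(\mu/2)\le2\tau$. Fix a small $\delta>0$. Apply Lemma~\ref{lem:local} at $\mu/2$ to the first $n'=\lfloor N(\mu/2)-\delta k\rfloor$ rows. It gives $\eta\le2\delta k/\tau$ such that $W=D+\sum_{i\le n'}z_iz_i^\top+\eta$ satisfies $1+\tr W^{-1}\le3\tau$ w.h.p.

At least $k/2$ rows remain. By Lemma~\ref{lem:barrier}, $D+Z^\top Z+\eta\succeq ck/\tau$ w.h.p., with $c$ independent of $\delta$. Taking $\delta\le c/4$ proves the bound.

\textbf{The two approximations.} Fix a new small $\delta$, and apply Lemma~\ref{lem:local} to all $n$ rows at $\mu_j=(1+j\delta)\mu$, for $j=1,2$. The corresponding shifts are $\eta^{(j)}=(1+O(\delta))j\delta k/\tau$, so $\eta^{(j)}\|G\|_{\op}=O(\delta)$ w.h.p. Since $\Delta_S\le\tr S^\top\bar GS$, the case $j=1$ proves the first approximation up to a factor $1+O(\delta)$. Subtracting the two cases gives
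\[
(1+O(\delta))\frac{\delta k}{\tau}\|GS\|^2=\tr S^\top(G_{\eta^{(1)}}-G_{\eta^{(2)}})S=(1+O(\delta))\delta\Delta_S+o_P(\Delta_S).
\]
Let $\delta\to0$ and use $\tau\mu=n$. \qed

\subsection{Proof of Lemma \ref{lem:peak}}

For any problem $(n,D,S,\mu)$, put $a=D/\mu$, $P=(1+a)^{-1}$ and $\tilde S=S/\sqrt\mu$. Define its \emph{outcome} $\mathcal O$ and its \emph{profile} $(\psi,f)$ by
\[
\mathcal O=\frac\mu n\|GS\|^2,\qquad\psi(x)=N(x\mu)-n,\qquad f(x)=\tilde S^\top[P-(x+a)^{-1}]\tilde S\qquad(x>0).
\]
Call the problem $K$-regular if $\psi(1)\in[\frac14,\frac34]$, $\psi(2)\le K$ and $\tr f(2)\in[1/K,K]$. We have $k/2\le\psi(2)-\psi(1)\le k$ and $\Delta_S/2\le\tr f(2)\le\Delta_S$.

Fix a threshold $\vartheta\in[1,2]$. The head $H$ is spanned by the eigenvectors of $a$ with eigenvalues $a_j\le\vartheta$, and the tail $T$ is its orthogonal complement. With $q=\dim H-n$,
\begin{equation}\label{eq:count}
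\psi(1)=q-\sum_H\frac{a_j}{1+a_j}+\mu+\sum_T\frac1{1+a_j}.
\end{equation}
In a $K$-regular problem, $\tr a_H$, $\mu+\tr a_T^{-1}$, $\|\tilde S_H\|$, $\|a_T^{-1}\tilde S_T\|$ and $|q|$ are bounded in terms of $K$.

Let $u=\sqrt\mu\,GS$ and $\rho=Zu/\mu$. Then $\mathcal O=\|u\|^2/n$ and $au+Z^\top\rho=\tilde S$. Eliminating $u_T=a_T^{-1}(\tilde S_T-Z_T^\top\rho)$ gives
\begin{equation}\label{eq:saddle}
\begin{pmatrix}a_H&Z_H^\top\\-Z_H&W\end{pmatrix}\begin{pmatrix}u_H\\\rho\end{pmatrix}
=\begin{pmatrix}\tilde S_H\\Z_Ta_T^{-1}\tilde S_T\end{pmatrix},\qquad W=\mu+Z_Ta_T^{-1}Z_T^\top.
\end{equation}

We will use the following \emph{rank observation} twice. Let $g_j$ be independent standard Gaussian vectors of fixed dimension at least $r\ge1$. Consider a sequence of matrices $b_0I+\sum_jb_jg_jg_j^\top$ with nonnegative coefficients of bounded sum, such that $b_0+\sum_jb_j/(1+b_j)\ge r-\frac34$. Then every limit in law has rank at least $r$ almost surely. To see this, order the $b_j$ and pass to a subsequence. The limit has the same form and obeys the same inequality, with the vanishing coefficients absorbed into $b_0$. So either $b_0>0$, or at least $r$ of the $b_j$ are positive.

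By \eqref{eq:count}, the observation applies in a regular problem to $(0,(a_j)_H)$ with $r=q$ when $q>0$. It applies to $(\mu,(1/a_j)_T)$ with $r=-q$ when $q<0$.

\begin{lemma}[Gaussian limit]\label{lem:gauss}
Suppose that $Z$ is Gaussian, $n\to\infty$, and the problems are $K$-regular with profiles that converge pointwise. Then $\mathcal O$ converges in law to a finite variable whose law depends only on the limiting profile.
\end{lemma}

\begin{proof}
By rotation invariance, take $a$ diagonal. Let $\tilde S_j$ be row $j$ of $\tilde S$. On $[0,\infty]$ define the measures of bounded mass
\[
\nu=\mu\delta_\infty+\sum_j\frac{a_j}{(1+a_j)^2}\delta_{a_j},\qquad
\omega=\sum_j\frac{\tilde S_j^\top\tilde S_j}{(1+a_j)^2}\delta_{a_j}.
\]
The integrals of $(x-1)(1+a)/(x+a)$ against them are $\psi(x)-\psi(1)$ and $f(x)$. These functions of $a$ span a dense subspace of $C[0,\infty]$. So $\nu$ and $\omega$ converge weakly to limits determined by the limiting profile. Choose $\vartheta$ to be an atom of neither limit. By \eqref{eq:count}, $q$ is eventually constant, and its value is also determined.

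\textbf{Change of basis.} Write $\sqrt nZ_H=Q_1\Theta Q_2^\top$ for a singular value decomposition, with $Q_2$ Haar distributed and independent of $(Q_1,\Theta)$. Let $\theta_1\le\theta_2\le\cdots$ be the nonzero singular values. The matrix $Z'=Q_1^\top Z_T$ is Gaussian and independent of $(\Theta,Q_2)$. In the variable $\xi=(Q_2^\top u_H/\sqrt n,\ Q_1^\top\rho)$, equation \eqref{eq:saddle} becomes $(\cE\cE^\top+\cK)\xi=\zeta$, where
\[
\cE=\sqrt n\,Q_2^\top a_H^{1/2}\oplus\big[\sqrt\mu I,\ Z'a_T^{-1/2}\big],\quad
\cK=\begin{pmatrix}0&\Theta^\top\\-\Theta&0\end{pmatrix},\quad
\zeta=\begin{pmatrix}\sqrt n\,Q_2^\top\tilde S_H\\Z'a_T^{-1}\tilde S_T\end{pmatrix}.
\]

\textbf{Finite sections.} Restrict this system to the $|q|$ coordinates spanning $\ker\cK$ and the $2R$ coordinates belonging to $\theta_1,\dots,\theta_R$. Generate the required columns of $Q_2$ by orthonormalizing Gaussian columns. Up to $o_P(1)$, the two blocks of $(\cE\cE^\top,\zeta)$ then restrict to independent copies of
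\[
\Big(\sum_Ha_jg_jg_j^\top,\ \sum_Hg_j\tilde S_j\Big)\qquad\text{and}\qquad
\Big(\mu I+\sum_Ta_j^{-1}g_jg_j^\top,\ \sum_Ta_j^{-1}g_j\tilde S_j\Big).
\]
Both pairs are tight. At $(F,F')$, with $F$ symmetric, the first has log characteristic function
\[
-\frac12\sum_H\Big\{\tr\log(I-2\mathrm ia_jF)+\tilde S_jF'^\top(I-2\mathrm ia_jF)^{-1}F'\tilde S_j^\top\Big\}.
\]
This is a sum of integrals of continuous functions on $[0,\vartheta]$ against $\nu$ and $\omega$. For the second pair, replace $(a_j,\tilde S_j)$ by $(1/a_j,\tilde S_j/a_j)$ and add $\mathrm i\mu\tr F$. The result is a sum of integrals of continuous functions on $[\vartheta,\infty]$.

Together with the theorem of \citet{RR}, this shows that the restricted system converges in law to a limit determined by the limiting profile. Let $\cE_0,\zeta_0$ be the rows of $\cE,\zeta$ indexed by $\ker\cK$. By the rank observation, the limit of $\cE_0\cE_0^\top$ is invertible almost surely. A null vector of a positive semidefinite matrix plus a skew matrix is a null vector of both. So the limiting restricted system is invertible, and the solution $\xi^R$ of the restricted system converges in law.

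\textbf{Removing the restriction.} Let $\Lambda$ be the pseudoinverse of $\cK$. It is skew, so $\mathcal J=(I+\cE^\top\Lambda\cE)^{-1}$ satisfies
\[
\|\mathcal J\|_{\op}\le1,\qquad x^\top\mathcal Jx\ge\frac{\|x\|^2}{1+\|\cE^\top\Lambda\cE\|_{\op}^2}.
\]
Let $\xi_0$ be the component of $\xi$ in $\ker\cK$, and let $\pi=\cE^\top\xi$. Solving the system gives
\begin{gather*}
\xi_0=(\cE_0\mathcal J\cE_0^\top)^{-1}(\zeta_0-\cE_0\mathcal J\cE^\top\Lambda\zeta),\\
\pi=\mathcal J(\cE_0^\top\xi_0+\cE^\top\Lambda\zeta),\qquad\xi=\xi_0+\Lambda\zeta-\Lambda\cE\pi.
\end{gather*}
The terms with subscript $0$ are absent if $q=0$. The same formulas give $\xi^R$ when $\Lambda$ is replaced by its part $\Lambda_R$ belonging to $\theta_1,\dots,\theta_R$. They express $\xi$ as a function of $\cE^\top\Lambda\cE$, $\cE^\top\Lambda\zeta$, $\Lambda\cE$ and $\Lambda\zeta$. This function is Lipschitz on bounded sets, uniformly in the dimension, once $\cE_0$, $\zeta_0$ and $(\cE_0\cE_0^\top)^{-1}$ are bounded.

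The two blocks of $(\cE,\zeta)$ are independent of each other and of $\Theta$. In each block, $\E\cE\cE^\top$ and $\E\zeta\zeta^\top$ are bounded multiples of the identity. Since $\Lambda$ is block off-diagonal, each of the four matrices has conditional mean squared norm at most $C\|\Lambda\|^2$. The same holds with $\Lambda-\Lambda_R$ in place of $\Lambda$.

Delete $R\ge2$ lines from the shorter side of $Z_H$. Interlacing and the mean of an inverse Wishart matrix give $\E\sum_{j>R}\theta_j^{-2}\le1/(R-1)$. Hence $\|\Lambda\|=O_P(1)$, and $\|\xi-\xi^R\|\to0$ in probability as $n\to\infty$ and then $R\to\infty$. So $\|u_H\|^2/n$ converges in law to a limit determined by the limiting profile. Finally, $\|u_T\|\le C+\|\pi\|=O_P(1)$, so the tail does not contribute to $\mathcal O$.
\end{proof}

\begin{lemma}[replacing finitely many rows]\label{lem:replace}
Consider $K$-regular problems with a fixed number of rows and with $d$ fixed. Suppose that $\max_jP_{jj}\to0$ and $\max_j\|e_j^\top P\tilde S\|\to0$, where the $e_j$ are the coordinate vectors. Then the Prokhorov distance between the law of $\mathcal O$ and its law for Gaussian rows tends to zero.
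\end{lemma}

\begin{proof}
Take $\vartheta=1$, let $\Pi_H$ be the projection on the head, and extend $a_T^{-1}$ by zero on the head. Along a subsequence, $\dim H$ is constant. By \eqref{eq:saddle} and the formula for $u_T$, the outcome is a function of finitely many bounded parameters and of the array
\[
Z_H,\qquad Za_T^{-j}\tilde S,\qquad Za_T^{-j}Z^\top\qquad(j=1,2).
\]
This function is continuous wherever the matrix in \eqref{eq:saddle} is invertible. Pass to a subsequence along which the parameters converge and the Gaussian array converges in law.

In the limit, $Z_H$ is Gaussian and independent of $W$. By \eqref{eq:count} and the rank observation, $a_H$ has rank at least $q$ and $W$ has rank at least $-q$. A null vector would satisfy $a_Hu_H=0$, $Z_Hu_H=0$, $W\rho=0$ and $Z_H^\top\rho=0$. Almost surely there is none. It remains to show that the array has the same limit for $Z$.

For $F\in\{\Pi_H,a_T^{-1},a_T^{-2}\}$ we have $F^2\preceq2P$, so the entries of $FP\tilde S$ tend uniformly to zero. So do the entries of
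\[
a_T^{-1}\tilde S=(I-\Pi_H+a_T^{-1})P\tilde S\qquad\text{and}\qquad a_T^{-2}\tilde S=(a_T^{-1}+a_T^{-2})P\tilde S.
\]
For fixed $\delta>0$, at most $C/\delta$ eigenvalues of $a$ are below $1/\delta$. The squared coordinates of their eigenvectors are at most $(1+1/\delta)\max_jP_{jj}\to0$. The Lindeberg central limit theorem applies jointly to all these linear forms in the rows.

The remaining part $F$ of $a_T^{-1}$ or $a_T^{-2}$ has bounded trace and $\|F\|_{\op}\le\delta$. By Lemma~\ref{lem:quad} on the diagonal and a second moment bound off it, $\E\|ZFZ^\top-(\tr F)I\|\to0$ as $\delta\to0$. This holds uniformly, and for both designs.
\end{proof}

\begin{proof}[Final proof of Lemma~\ref{lem:peak}]
Rescale $S$ so that $\Delta_S=1$. The ratio in the lemma is then $\mathcal O$. The profiles are locally bounded and equicontinuous, so along a subsequence they converge to a continuous limit.

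\textbf{Reduction to $m$ rows.} Condition on the first $n-m$ rows, and put
\[
A=D+\sum_{i\le n-m}z_iz_i^\top,\qquad\mu'=\mu m/n,\qquad M=(A+\mu')^{-1}.
\]
The reduced problem $(m,A,S,\mu')$ has the same outcome $\mathcal O$ as the original one.

Suppose first that $m\to\infty$ with $m\le n$. For fixed $x>0$, apply Lemma~\ref{lem:local} to the first $n-m$ rows at $x\mu$, and polarize over the columns of $S$. With
\[
\eta_x=x\mu\,\frac{m+\psi(x)}{n+\psi(x)}=(1+o(1))x\mu',
\]
we obtain
\begin{gather*}
\eta_x\big(1+\tr(A+\eta_x)^{-1}\big)-m=\psi(x)+o_P(1),\\
S^\top(A+\eta_x)^{-1}S=S^\top(D+x\mu)^{-1}S+o_P(1).
\end{gather*}
The left sides are monotone in $\eta_x$. So the profile of the reduced problem converges in probability, locally uniformly, to the same limit as the original profile.

Let $S_H=1\{D\le\mu\}S$ and $S_T=S-S_H$. Let $\mathcal G_m$ be the event that the reduced problem is $K$-regular and
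\[
\tr S_H^\top MS_H+\tr S_T^\top(D^{-1}-M)S_T\le K.
\]
Apply the same argument to $S_H$ and $S_T$, and use \eqref{eq:headtail}. For a large fixed $K$ we get $\PP(\mathcal G_m)\to1$. This holds for every sequence $m\to\infty$, so
\begin{equation}\label{eq:Gm}
\lim_{m\to\infty}\limsup_{n\to\infty}\PP(\mathcal G_m^c)=0.
\end{equation}

\textbf{Delocalization.} Now fix $m$. Let
\[
D'=D-S_T(I+S_T^\top D^{-1}S_T)^{-1}S_T^\top\succ0,
\]
and let $M'$ be $M$ with $D'$ in place of $D$. By the Woodbury identity, on $\mathcal G_m$,
\[
M'\succeq M+MS_TS_T^\top M/(1+K).
\]
Also $\|e_j^\top MS_H\|^2\le KM_{jj}$ on $\mathcal G_m$. The reduced problem therefore meets the conditions of Lemma~\ref{lem:replace} on $\mathcal G_m$, in probability, once we show that
\begin{equation}\label{eq:deloc}
\max_j\mu'M'_{jj}=o_P(1).
\end{equation}

Put $\mu_i=\mu(n-i)/n$ and $P_i=\mu_i(D'+\sum_{j\le i}z_jz_j^\top+\mu_i)^{-1}$. Then $P_{n-m}=\mu'M'$ and, with $z=z_{i+1}$,
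\[
P_{i+1}\preceq P_i-\frac{P_izz^\top P_i}{\mu_i+z^\top P_iz}\preceq I.
\]
Fix $\delta>0$ and an integer $L$, and let $i_b=n-\lceil2^{-b}n\rceil$ for $0\le b\le L$. The matrix $D-D'$ has rank at most $d$. So Lemma~\ref{lem:local} and monotonicity give, w.h.p.,
\[
\mu_i+\tr P_i\le2(n-i_b)\qquad\text{for all }i_b\le i\le n-m\text{ and }b\le L.
\]
Call row $i+1$ a success for $j$ if the event in \eqref{eq:success} holds for $F=P_ie_je_j^\top P_i$ and $F'=P_i$. If $(P_i)_{jj}\ge\delta$, a success in the block $(i_b,i_{b+1}]$ lowers this entry by at least $c\delta^2/(n-i_b)$. Outside a probability exponentially small in $n$, each of the $L$ blocks contains at least $c(n-i_b)$ successes for $j$.

At most $(n+1+d)/\delta$ indices start with $(P_0)_{jj}\ge\delta$, so a union bound covers them all. An entry that stayed above $\delta$ would lose at least $cL\delta^2$ in total. This is impossible for large $L$, which proves \eqref{eq:deloc}.

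\textbf{Identification of the limit.} For fixed $m$, replace the last $m$ rows by Gaussian rows. By Lemma~\ref{lem:replace}, this changes the law of $\mathcal O$ by at most $\PP(\mathcal G_m^c)+o(1)$ in Prokhorov distance. By \eqref{eq:Gm}, the change tends to zero if $m\to\infty$ slowly enough. Apply Lemma~\ref{lem:gauss} conditionally to the reduced problem, along subsequences on which its profile converges almost surely. Apply it also to the original problem with Gaussian rows. The two limiting profiles agree, so the two limits of $\mathcal O$ agree.

\textbf{Positivity.} Take Gaussian rows, fix $m$, and work in the reduced problem on $\mathcal G_m$. Some column $u$ of $P\tilde S$ has $\|u\|^2\ge1/(Kd)$. Add the last $m$ rows one at a time, keeping $\mu'$ fixed. A row $z$ changes $u$ to $u^+=u-Pz\,z^\top u/(\mu'+z^\top Pz)$. With $\hat u=u/\|u\|$,
\[
\frac{\|u^+\|}{\|u\|}\ge\frac{|\mu'+z^\top Pz-(\hat u^\top Pz)(z^\top\hat u)|}{\mu'+z^\top Pz}.
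\]
The quantity $\mu'+\tr P$ starts in $[m+\frac14,m+\frac34]$ and drops by at most one per row. So at each step the polynomial in the numerator has mean at least $\frac14$, and the denominator has mean at most $m+1$. By the Carbery--Wright and Markov inequalities, each ratio is bounded away from zero in probability, uniformly in $n$.

After $m$ steps, $\|u\|^2\le\mu'\|G_{\mu'}S\|^2\le m\mathcal O$. The mass of the limit law at zero is thus at most $\limsup_n\PP(\mathcal G_m^c)$. By \eqref{eq:Gm}, it is zero.
\end{proof}

\subsection{Proof of Corollary \ref{cor:DW}}

The equations in \eqref{eq:kappa} involve only bounded continuous functions of the eigenvalues. Hence $\kappa\to1/v$ and $k/n\to v^2/v'>0$. Since $\kappa\tr\Sigma(\Sigma+\kappa)^{-2}=k-n\lambda_n/\kappa$,
\[
1+\bar B+\bar V=\frac nk+\frac{\alpha^2n}{p}\Big(\kappa-\frac{\lambda_nn}{k}\Big)\to\frac{v'}{v^2}+\frac{\alpha^2}{\gamma}\Big(\frac1v-\frac{\lambda v'}{v^2}\Big).
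\]
This equals the stated limit, so Theorem~\ref{thm:main} gives convergence in probability.

For almost-sure convergence we may assume $\Sigma\succ0$. Otherwise, add a multiple of $I$ so small that the risk changes by more than $1/n$ with probability at most $n^{-2}$. Then
\[
r_{\lambda_n}(X)=1+\tr G+(\alpha^2n\lambda_n/p-1)\tr GDG.
\]
The spectral distributions of $\Sigma$ are tight, so $\limsup_n\delta\,(1+\tr(D+\delta n)^{-1})\to0$ as $\delta\to0$. Lemma~\ref{lem:barrier} with $W=D+\delta n$ and a small fixed $\delta$ gives $\|G\|_{\op}\le C/n$ outside probability $e^{-cn}$.

On that event, replacing $G$ by $G_{\epsilon n}$ changes the last display by $O(\epsilon)$. Changing one row changes $G_{\epsilon n}$ and $G_{\epsilon n}DG_{\epsilon n}$ by matrices of bounded rank and operator norm $O(1/(\epsilon n))$. By McDiarmid's inequality and the Borel--Cantelli lemma, the risk is almost surely eventually within $O(\epsilon)$ of a deterministic sequence. That sequence must eventually be within $O(\epsilon)$ of the limit in probability. Letting $\epsilon\to0$ completes the proof. \qed

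\end{document}
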